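\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sAt}{\tilde{\mathsf{A}}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Zs}{Z_{\mathrm{sl}}}
\newcommand{\Zf}{Z_{\mathrm{f}}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Sharp conditions for the uniform accuracy of implicit-explicit Runge-Kutta (IMEX-RK) schemes for linear hyperbolic systems with relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An IMEX-RK scheme often loses order when the relaxation time $\eps$ is comparable with the time step. We consider linear hyperbolic relaxation systems of any size and in any space dimension, and schemes whose implicit part strictly damps the relaxation. For every $p$, we find algebraic conditions on the Butcher tableau that are necessary and sufficient for order $p$ uniformly in $\eps$. Sufficient conditions were known for $p\le3$. A second set of conditions characterizes the schemes that keep order $p$ at positive times when the solution has an initial layer. For every $p$ we construct a scheme that satisfies both sets and is uniformly accurate under the hyperbolic CFL condition.
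\end{abstract}

{\small
{\bf Key words.} Hyperbolic relaxation system, IMEX Runge-Kutta method, order reduction, order conditions, initial layer.

{\bf AMS subject classifications.} 35L03, 65L04, 65L06, 65M12.}

\section{Introduction}

Discrete kinetic models and moment closures couple transport to a relaxation that can be arbitrarily fast. Near equilibrium they take the form
\begin{equation}\label{sys}
\partial_t y+\sum_{j=1}^d B_j\partial_{x_j}y=\frac1\eps Qy,\qquad
y=\begin{pmatrix}u\\ w\end{pmatrix},\qquad Q=\begin{pmatrix}0&0\\0&-S\end{pmatrix},
\end{equation}
where the $B_j$ are real symmetric matrices, $S$ is real with $S+S^\top$ positive definite, and $\eps>0$. A constant change of variables brings every linear system satisfying Yong's structural stability condition into this form, because its symmetrizer is block diagonal \cite[Theorem 2.2]{Yong99}. The standard example is the linear Jin-Xin model \cite{JX95}, for which
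\begin{equation}\label{JX}
d=1,\qquad B_1=\begin{pmatrix}\beta&\sqrt{1-\beta^2}\\ \sqrt{1-\beta^2}&-\beta\end{pmatrix},\qquad S=1,\qquad |\beta|<1.
\end{equation}

IMEX-RK schemes \cite{ARS97,KC03,PR05} treat the transport explicitly and the relaxation implicitly. Their design order need not survive for intermediate values of $\eps$ \cite{Bos07}. Boscarino and Russo \cite{BR09} imposed extra conditions to counter this and obtained the third order scheme BHR(5,5,3). For IMEX-BDF schemes, error bounds independent of $\eps$ were proved in \cite{HS21,MHY}.

Hu and Shu \cite{HS25} proved such bounds, of orders two and three, for a class of IMEX-RK schemes applied to \eqref{JX}. Ma and Huang \cite{MH} extended them to \eqref{sys} with $d=1$ and symmetric $S$. Both papers give sufficient conditions. They need a multiplier matrix, which is found scheme by scheme and was not found for BHR(5,5,3) itself. They also need $\dt\lesssim N^{-2}$, where $N$ is the highest wave number, and they start the scheme after the initial layer. Huo \cite{Huo26} reached uniform order four on fixed Fourier modes with a two-derivative method that is supplemented by the exact slow projector and the exact fast semigroup. The absence of a sharp theory of stiff order conditions for IMEX-RK schemes is noted in \cite{RSBS}.

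We give such a theory for \eqref{sys}. It rests on two finite sets of conditions on the tableau, called $(\mathrm U_p)$ and $(\mathrm L_p)$ below. Assuming that the implicit part strictly damps the relaxation, and leaving aside the spatial projection error, we prove the following.
\begin{itemize}
\item The estimate
\begin{equation}\label{intro1}
\|y^n-y(t_n)\|\le C\dt^p\big(\|y_{in}\|_{H^{p+1}}+\|\partial_t^py(0)\|\big),
\end{equation}
with $C$ independent of $\eps$, holds for all systems \eqref{sys} \emph{if and only if} $(\mathrm U_p)$ holds.
\item The estimate for arbitrary, unprepared data
\begin{equation}\label{intro2}
\|y^n-y(t_n)\|\le C\dt^p\big(\|y_{in}\|_{H^{p+1}}+t_n^{-p}\|y_{in}\|\big)
\end{equation}
holds for all systems \emph{if and only if} $(\mathrm U_p)$ and $(\mathrm L_p)$ hold.
\item The restriction $\dt\lesssim N^{-1-1/p}$ always suffices. If $p\ge2$ and the scheme is of type A or globally stiffly accurate, it inherits the CFL scaling of its explicit part, which can be $\dt\lesssim N^{-1}$. Without this structure the last statement is false.
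\item For every $p$ there is a scheme satisfying \eqref{intro1} and \eqref{intro2} under $\dt\lesssim N^{-1}$.
\end{itemize}
In particular, the original BHR(5,5,3) scheme is uniformly third order, and the uniform order of ARS(4,4,3) is exactly two. The analysis is confined to constant coefficients and periodic boundary conditions.

The proofs compare the slow invariant subspaces of the equation and of the scheme, a point of view familiar from singular perturbation problems \cite{NS95}. The conditions $(\mathrm U_p)$ are an IMEX relative of weak stage order \cite{BKSS}, and \eqref{intro2} resembles the estimates for parabolic problems with nonsmooth data \cite{LR79}. The stability proof uses a discrete version of the compensated energies of \cite{SK85,BZ11}.

Section~\ref{sec:pre} sets up the scheme and the order conditions, and Section~\ref{sec:lte} treats the local truncation error. Stability and accuracy are proved in Sections~\ref{sec:stab} and~\ref{sec:acc}, and necessity in Section~\ref{sec:nec}. Section~\ref{sec:ex} constructs schemes of every order. The Appendix applies the results to some standard schemes.

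\section{Preliminaries}\label{sec:pre}

We take $x\in[0,2\pi]^d$ with periodic boundary conditions and allow complex data. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm or the $L^2$ norm. The positive constants $c$ and $C$ may depend on the scheme, the system and $p$. They never depend on $\eps$, $\dt$, $N$, $n$ or the wave number. The symbol $O(a)$ denotes a matrix of norm at most $Ca$. The blocks of a matrix with respect to $y=(u,w)$ are $M_{11},M_{12},M_{21},M_{22}$. Either of $u$ and $w$ may be absent.

\subsection{IMEX-RK schemes for time discretization}

With $\mathcal B=-\sum_jB_j\partial_{x_j}$, an $s$-stage scheme reads
\begin{equation}\label{sch}
\begin{split}
y^{(i)}&=y^n+\dt\sum_{j<i}\tilde a_{ij}\mathcal By^{(j)}+\frac{\dt}{\eps}\sum_{j\le i}a_{ij}Qy^{(j)},\qquad i=1,\dots,s,\\
y^{n+1}&=y^n+\dt\sum_{j}\tilde b_j\mathcal By^{(j)}+\frac{\dt}{\eps}\sum_jb_jQy^{(j)}.
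\end{split}
\end{equation}
Let $A=(a_{ij})$, $\tilde A=(\tilde a_{ij})$, $\vec c=A\vec e$ and $\vec{\tilde c}=\tilde A\vec e$. Here $\vec e$ is the vector of ones of the appropriate length, and $\vec e_i$ is the $i$-th unit vector. The stability functions of the implicit and explicit parts are
\[
R(\zeta)=1+\zeta\vec b^\top(I-\zeta A)^{-1}\vec e,\qquad
\tilde R(\zeta)=1+\zeta\vec{\tilde b}^\top(I-\zeta\tilde A)^{-1}\vec e.
\]
The scheme is \emph{globally stiffly accurate} (GSA) if $\vec b^\top$ and $\vec{\tilde b}^\top$ are the last rows of $A$ and $\tilde A$. The following assumptions are in force throughout.
\begin{itemize}
\item[\bf (H1)] $\vec b^\top\vec e=\vec{\tilde b}^\top\vec e=1$, and $a_{ii}>0$ for $i\ge2$. Either $a_{11}>0$ (type A) or $a_{11}=0$ (type CK).
\item[\bf (H2)] $|R(-\mu)|<1$ for $0<\mu\le\infty$. If $S$ is not symmetric, $R$ is also A-stable.
\end{itemize}
An L-stable implicit part satisfies (H2). Only the borderline case is lost, since $|R(-\mu)|\le1$ is necessary for uniform stability.

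We regard $y^{n+1}$ as stage $s+1$ and put
\[
\sA=\begin{pmatrix}A&0\\ \vec b^\top&0\end{pmatrix},\quad
\sAt=\begin{pmatrix}\tilde A&0\\ \vec{\tilde b}^\top&0\end{pmatrix},\quad
\sD=\sAt-\sA,\quad K(\zeta)=(I+\zeta\sA)^{-1}.
\]
We also put $\mu=\dt/\eps$ and $\kappa=\mu/(1+\mu)$.

\begin{lemma}\label{lem:K}
For all $\mu>0$,
\[
K(\mu S)-I=O(\kappa),\qquad K(\mu S)-K(\infty)=O(1-\kappa),\qquad \|R(-\mu S)\|\le1-c\kappa.
\]
For type A we have $\sAt K(\infty)=0$. For GSA schemes of type CK we have $K(\infty)\sAt=0$.
\end{lemma}

\begin{proof}
As $\zeta\to\infty$, $(I+\zeta A)^{-1}=\vec v\vec e_1^\top+O(1/|\zeta|)$. Here $\vec v=0$ for type A, and $A\vec v=0$, $v_1=1$ for type CK. Since $R(\infty)$ is finite, $\vec b^\top\vec v=0$. Hence the last row $(-\zeta\vec b^\top(I+\zeta A)^{-1},1)$ of $K(\zeta)$ is bounded at infinity. The entries of $K$ are thus rational functions, regular at $0$ and $\infty$, with poles on the negative axis. The spectrum of $S$ lies in the open right half-plane, so the first two bounds follow.

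For symmetric $S$, (H2) gives $\|R(-\mu S)\|<1$ for $0<\mu\le\infty$. For general $S$, let $S+S^\top\ge2\sigma I>0$. Von Neumann's theorem \cite[Section IV.11]{HW} gives $\|R(-\mu S)\|\le\sup_{\Real\zeta\le-\mu\sigma}|R(\zeta)|$, and this is less than $1$ by the maximum principle. The third bound now follows from $R(-\mu S)=I-\mu S+O(\mu^2)$ for small $\mu$, and from compactness elsewhere.

For type A, the first $s$ rows of $K(\infty)$ and the last column of $\sAt$ vanish. For a GSA scheme of type CK, the first $s$ rows of $K(\infty)$ are multiples of $\vec e_1^\top$, and the last row is $v_s\vec e_1^\top-\vec e_s^\top+\vec e_{s+1}^\top$. The first row of $\sAt$ vanishes and its last two rows coincide, so $K(\infty)\sAt=0$.
\end{proof}

\subsection{Order conditions}

A \emph{word} $\omega$ is a product, possibly empty, of factors $\sA$ and $\sAt$. Its length is $|\omega|$, and $\deg\omega$ is the number of factors $\sAt$. Let $\Phi(M)=\vec e_{s+1}^\top M\vec e$. The classical order conditions for linear problems are
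\begin{itemize}
\item[$(\mathrm C_p)$] $\Phi(\omega)=1/|\omega|!$ for all words with $|\omega|\le p$.
\end{itemize}
In the two new conditions, $l\ge1$ and $\omega$ range over all pairs with $\deg\omega+l\le p-1$. The length of $\omega$ is not restricted.
\begin{itemize}
\item[$(\mathrm U_p)$] $(\mathrm C_p)$ holds, and $\Phi\big(\sA\,\omega(\sAt^l-\sA^l)\big)=\Phi\big(\sAt\,\omega(\sAt^l-\sA^l)\big)=0$.
\item[$(\mathrm L_p)$] $(\mathrm C_p)$ holds, and $\Phi\big((\sAt^l-\sA^l)\omega\,\sA\big)=\Phi\big((\sAt^l-\sA^l)\omega\,\sAt\big)=0$.
\end{itemize}
By the Cayley-Hamilton theorem these are finitely many equations. Reversing all words exchanges $(\mathrm U_p)$ and $(\mathrm L_p)$. Both $(\mathrm U_1)$ and $(\mathrm L_1)$ are contained in (H1).

For example, let $\vec c=\vec{\tilde c}$. Then $(\mathrm U_2)$ is the same as $(\mathrm C_2)$, and $(\mathrm U_3)$ adds to $(\mathrm C_3)$ the equations
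\begin{equation}\label{U3}
\vec b^\top A^j(\tilde A-A)\vec c=\vec{\tilde b}^\top A^j(\tilde A-A)\vec c=0,\qquad j\ge0.
\end{equation}
Condition $(\mathrm L_2)$ adds to $(\mathrm C_2)$ the equations $(\vec{\tilde b}-\vec b)^\top A^j\vec c=0$, $j\ge0$.

\subsection{Spatial discretization}

As in \cite{HS25,MH}, we use the Fourier-Galerkin method. Let $\mathcal P_N$, $N\ge1$, be the orthogonal projection onto $\mathbb P_N=\operatorname{span}\{e^{i\xi\cdot x}:\xi\in\mathbb Z^d,\ |\xi|\le N\}$, and start \eqref{sch} from $y^0=\mathcal P_Ny_{in}$. Fix $\Lambda>0$ with $\|\sum_j\xi_jB_j\|\le\Lambda|\xi|$ for all $\xi\in\mathbb R^d$. For the mode $\xi$ put
\[
X=-i\dt\sum_j\xi_jB_j,\qquad Y=\mu Q,\qquad Z=X+Y,\qquad z=\Lambda\dt|\xi|.
\]
The matrix $X$ is skew-Hermitian and $\|X\|\le z$. In one step, the equation multiplies this mode by the contraction $e^Z$, and the scheme multiplies it by
\begin{equation}\label{G}
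G=\vec e_{s+1}^\top(I-\sAt X-\sA Y)^{-1}\vec e=\sum_{j=0}^s\vec e_{s+1}^\top\cK(\sAt X\cK)^j\vec e,\qquad \cK=(I-\sA Y)^{-1}.
\end{equation}
We omit Kronecker products: tableau matrices act on the stage index and commute with $X$ and $Y$. The sum is finite because $\sAt X\cK$ is strictly lower triangular in the stage index. The matrix $\cK$ is the identity on $u$ and equals $K(\mu S)$ on $w$.

For $z\le1$, Lemma~\ref{lem:K} gives $G=R(Y)+O(z)$, where $R(Y)=\operatorname{diag}(I,R(-\mu S))$. Moreover, $(\mathrm C_p)$ implies
\begin{equation}\label{classical}
G-e^Z=O\big((z+\kappa)^{p+1}\big).
\end{equation}
This follows from Taylor expansion when $z+\kappa$ is small, and from boundedness otherwise.

\section{Local truncation error}\label{sec:lte}

We fix a small $\theta>0$, then a small $z_0\le\theta/2$, and consider $z\le z_0$. There are two regimes.
\begin{itemize}
\item In the \emph{resolved regime} $z>\theta\kappa$, we have $\mu\le2z/\theta$, and \eqref{classical} gives $G-e^Z=O(z^{p+1})$.
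\item In the \emph{separated regime} $z\le\theta\kappa$, slow and fast components can be split. The constants in this regime do not depend on $\theta$.
\end{itemize}
This section deals with the separated regime.

\begin{lemma}\label{lem:graph}
Suppose that $M_{11},M_{12},M_{21}=O(z)$ and $M_{22}^{-1}=O(1/\lambda)$, and that $z/\lambda$ is small enough. Then
\[
\Psi(P)=M_{22}^{-1}(PM_{11}+PM_{12}P-M_{21})
\]
is a contraction of the unit ball. Its fixed point satisfies $P=O(z/\lambda)$ and $M\binom IP=\binom IP(M_{11}+M_{12}P)$.
\end{lemma}

\begin{proof}
On the unit ball, both the norm and the Lipschitz constant of $\Psi$ are $O(z/\lambda)$. The last identity is a restatement of $\Psi(P)=P$.
\end{proof}

Apply the lemma to $Z$ and $Z^*$ with $\lambda=\mu$. We get $V=\binom IP$ and $W=(I,P')$, with $P,P'=O(z/\mu)$, such that
\[
ZV=V\Zs,\qquad WZ=\Zs'W,\qquad \Zs=X_{11}+X_{12}P=O(z).
\]
Apply it also to $G-I$ with $\lambda=\kappa$. We get $V_G=\binom I{P_G}$, with $P_G=O(z/\kappa)$, such that $GV_G=V_G\Gamma$ and $\Gamma=G_{11}+G_{12}P_G$. In the variables $(u,w-P_Gu)$ the matrix $G$ becomes
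\begin{equation}\label{triang}
\begin{pmatrix}\Gamma&G_{12}\\0&G'\end{pmatrix},\qquad G'=G_{22}-P_GG_{12},\qquad\|G'\|\le1-c\kappa.
\end{equation}

The local truncation error on slow solutions is $E=GV-Ve^{\Zs}$.

\begin{lemma}\label{lem:lte}
We have
\begin{equation}\label{Eexp}
E=V\big(R(\Zs)-e^{\Zs}\big)+\sum_{j=0}^s\sum_{k\ge0}(E'_{jk}+E''_{jk}),
\end{equation}
where
\begin{align*}
E'_{jk}&=\vec e_{s+1}^\top(\sAt X\cK)^j\sD\sA^k\vec e\;XV\Zs^k,\\
E''_{jk}&=\vec e_{s+1}^\top(\cK-I)(\sAt X\cK)^j\sD\sA^k\vec e\;XV\Zs^k.
\end{align*}
Under $(\mathrm U_p)$, $E'_{jk}=0$ for $j+k+1\le p$ and $E''_{jk}=0$ for $j+k+1\le p-1$. Consequently the $u$-rows of $E$ are $O(z^{p+1})$ and its $w$-rows are $O(\kappa z^p)$.

Under $(\mathrm L_q)$, $W(G-e^Z)=O(\kappa z^q)$.
\end{lemma}

\begin{proof}
The series $\mathbf V=\sum_{k\ge0}\sA^k\vec e\,V\Zs^k$ converges for small $z$. It satisfies $(I-\sA Z)\mathbf V=\vec eV$ and $\vec e_{s+1}^\top\mathbf V=VR(\Zs)$. Let $\mathcal M=I-\sAt X-\sA Y=I-\sA Z-\sD X$. Then $\mathcal M\mathbf V=\vec eV-\sD X\mathbf V$, so
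\[
GV=VR(\Zs)+\vec e_{s+1}^\top\mathcal M^{-1}\sD X\mathbf V.
\]
Expanding $\mathcal M^{-1}$ as in \eqref{G} gives \eqref{Eexp}.

Since $\sD\sA^k=(\sAt^{k+1}-\sA^{k+1})-\sAt(\sAt^k-\sA^k)$, condition $(\mathrm U_p)$ implies
\begin{equation}\label{Uvar}
\Phi(\sA\omega\sD\sA^k)=\Phi(\sAt\omega\sD\sA^k)=0\qquad\text{if }\deg\omega+k+1\le p-1.
\end{equation}
Replace $Y$ by $tY$ inside $\cK$, keeping $V$ and $\Zs$ fixed. Then $E'_{jk}$ and $E''_{jk}$ are rational in $t$, and we look at their Taylor coefficients at $t=0$.
\begin{itemize}
\item For $E''_{jk}$, each is a sum of terms with a factor $\Phi(\sA\omega\sD\sA^k)$, where $\deg\omega=j$.
\item For $E'_{jk}$ with $j\ge1$, the factors are $\Phi(\sAt\omega\sD\sA^k)$, where $\deg\omega=j-1$.
\item $E'_{0k}$ has the factor $\Phi(\sD\sA^k)$, which vanishes for $k+1\le p$ by $(\mathrm C_p)$.
\end{itemize}
With \eqref{Uvar}, this proves the asserted vanishing.

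By Lemma~\ref{lem:K}, $E'_{jk}=O(C^kz^{j+k+1})$ and $E''_{jk}=O(C^k\kappa z^{j+k+1})$. The $u$-rows of $E''_{jk}$ vanish because those of $\cK-I$ do. Also $R(\Zs)-e^{\Zs}=O(z^{p+1})$ and $z\le\kappa$. The bounds on $E$ follow.

Finally, $G^*=\vec e^\top(I-\sAt^\top X^*-\sA^\top Y^*)^{-1}\vec e_{s+1}$ has the form \eqref{G} with all words reversed. The same argument, applied to $G^*$ and $W^*$, proves the last claim.
\end{proof}

The columns of $\binom{-P'}I$ span $\ker W$, which is invariant under $Z$. Hence
\[
\mathcal T=\begin{pmatrix}I&-P'\\P&I\end{pmatrix}=I+O(z/\mu)
\quad\text{satisfies}\quad \mathcal T^{-1}Z\mathcal T=\operatorname{diag}(\Zs,\Zf),
\]
where $\Zf=Z_{22}-X_{21}P'=-\mu S+O(z)$.

\begin{lemma}\label{lem:block}
Assume $(\mathrm U_p)$ and $(\mathrm L_q)$ with $q\ge1$. Then
\[
\mathcal T^{-1}G\mathcal T=\begin{pmatrix}e^{\Zs}+\Delta_{11}&\Delta_{12}\\ \Delta_{21}&G_{\mathrm f}\end{pmatrix},
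\]
where $\|G_{\mathrm f}\|\le1-c\kappa$, $\|e^{\Zf}\|\le1-c\kappa$, and
\[
\Delta_{11}=O(z^{p+1}),\quad \Delta_{21}=O(\kappa z^p),\quad \Delta_{12}=O\big(\kappa\min(z^q,\kappa^p)\big),\quad G_{\mathrm f}-e^{\Zf}=O(\kappa^{p+1}).
\]
\end{lemma}

\begin{proof}
The first block column of $\mathcal T^{-1}(G-e^Z)\mathcal T$ is $\mathcal T^{-1}E$. Lemma~\ref{lem:lte} and $\kappa\le\mu$ give the bounds on $\Delta_{11}$ and $\Delta_{21}$. The first block row of $\mathcal T^{-1}$ is $(WV)^{-1}W$, so $\Delta_{12}=O(\kappa z^q)$. By \eqref{classical}, all four blocks of $\mathcal T^{-1}(G-e^Z)\mathcal T$ are $O(\kappa^{p+1})$.

Since $G-I=O(\kappa)$, we have $\mathcal T^{-1}G\mathcal T=G+O(\kappa z/\mu)=R(Y)+O(z)$. This bounds $G_{\mathrm f}$ for small $\theta$. Finally $\Zf+\Zf^*\le-c\mu I$, which bounds $e^{\Zf}$.
\end{proof}

\section{Uniform stability}\label{sec:stab}

Let $\rho(z)=\max_{|\tau|\le z}|\tilde R(i\tau)|\ge1$.

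\begin{theorem}[Uniform stability]\label{thm:stab}
There is $z_0>0$ such that the following hold for $z\le z_0$, all $\mu>0$ and all $n\ge0$.
\begin{itemize}
\item[(a)] Under $(\mathrm U_p)$, $\|G^n\|\le C\exp(Cnz^{p+1})$.
\item[(b)] Under $(\mathrm U_2)$, if the scheme is of type A or GSA, $\|G^n\|\le C\exp\big(n(\rho(z)^2-1)\big)$.
\end{itemize}
Consequently, let $T,C_0>0$ and $\Lambda N\dt\le z_0$. Then $\|y^n\|\le C\|y_{in}\|$ for $n\dt\le T$, with $C$ depending on $T$ and $C_0$, provided that
\begin{align}
\dt^pN^{p+1}&\le C_0&&\text{in case (a)},\label{cfla}\\
\rho(\Lambda N\dt)&\le1+C_0\dt&&\text{in case (b)}.\label{cflb}
\end{align}
\end{theorem}

With $p=1$, part (a) gives stability under $\dt\lesssim N^{-2}$ for every scheme satisfying (H1) and (H2). Condition \eqref{cflb} is the von Neumann condition of the explicit part alone. If $|\tilde R(i\tau)|\le1$ for small real $\tau$, it holds whenever $N\dt$ is below a constant.

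\subsection{Proof of part (a)}

In the resolved regime, $\|G\|\le1+Cz^{p+1}$. In the separated regime, write $\mathcal T^{-1}G^ny=(a_n,f_n)$. Since $Ve^{\Zs}=e^ZV$, Lemma~\ref{lem:block} with $q=1$ gives
\[
|Va_{n+1}|\le(1+Cz^{p+1})|Va_n|+C\kappa z|f_n|,\qquad
|f_{n+1}|\le C\kappa z^p|Va_n|+(1-c\kappa)|f_n|.
\]
Thus $|Va_n|+(C/c)z|f_n|$ grows by at most a factor $1+C'z^{p+1}$ per step. This bounds $a_n$. The second inequality then gives $|f_n|\le|f_0|+Cz^p\max_{k<n}|Va_k|$. \qed

\subsection{A compensated energy estimate}

Let $\Omega$ be a skew-Hermitian matrix of size at most $m$, and let $F$ be a matrix, with $\|\Omega\|\le1$ and $\|F\|\le1$. Define the Hermitian matrix $J\ge0$ by
\[
|Jy|^2=\int_0^1|Fe^{t\Omega}y|^2\,\mathrm dt.
\]
It may be singular, and $\|J\|\le1$. An inequality $|My|\le Ca|Jy|$ for all $y$ is equivalent to a factorization $M=O(a)J$.

\begin{lemma}\label{lem:J}
$F=O(1)J$ and $J\Omega=O(1)J$, with constants depending only on $m$. Hence $F\Omega^k=O(1)J$ and $\Omega^kF^*=JO(1)$ for each fixed $k$.
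\end{lemma}

\begin{proof}
Each component $f$ of $Fe^{t\Omega}y$ solves the scalar differential equation defined by the characteristic polynomial of $\Omega$. The coefficients of this monic polynomial lie in a compact set. For initial values on the unit sphere, $\|f\|_{L^2(0,1)}$ is positive, and it depends continuously on these values and on the coefficients. By compactness, $\|f\|_{C^1[0,1]}\le C\|f\|_{L^2(0,1)}$. This gives $|Fy|+|J\Omega y|\le C|Jy|$.
\end{proof}

\begin{lemma}\label{lem:energy}
Fix $m$, $C_1>0$, and a matrix $H$ with $H+H^*>0$. There is $\eta>0$ such that, for $0<z\le\eta$, $0\le\nu\le C_1z$ and $\|\Theta\|\le\eta$, the matrix
\[
M=\tilde R(z\Omega)-\nu F^*HF+\nu J\Theta J
\]
satisfies $\|M^n\|\le\sqrt2\exp\big(n(\rho(z)^2-1)\big)$.
\end{lemma}

\begin{proof}
Write $My=\tilde R(z\Omega)y+r$. By Lemma~\ref{lem:J},
\begin{gather*}
r=\nu JO(1)Jy,\qquad |r|\le C\nu(|Fy|+\eta|Jy|),\\
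J(\tilde R(z\Omega)-I)=O(z)J,\qquad J(\tilde R(z\Omega)-I-z\Omega)=O(z^2)J.
\end{gather*}
Since $\Omega$ is normal, $\|\tilde R(z\Omega)\|\le\rho=\rho(z)$. Expanding the square gives
\begin{equation}\label{en1}
|My|^2\le\rho^2|y|^2-c\nu|Fy|^2+C\nu\eta|Jy|^2.
\end{equation}

Consider the nonnegative Hermitian form
\[
\psi(y,y')=\int_0^1(1-t)\langle Fe^{t\Omega}y,Fe^{t\Omega}y'\rangle\,\mathrm dt,\qquad \psi(y)=\psi(y,y)\le\tfrac12|y|^2.
\]
We have $|\psi(y,y')|\le|Jy||Jy'|$, and integration by parts gives $2\Real\psi(y,\Omega y)=|Jy|^2-|Fy|^2$. Therefore, for small $\eta$,
\begin{equation}\label{en2}
\begin{split}
\psi(My)-\psi(y)&\ge2\Real\psi(y,My-y)\\
&\ge z|Jy|^2-z|Fy|^2-Cz\eta|Jy|^2-Cz|Fy||Jy|\\
&\ge\tfrac z2|Jy|^2-C_2z|Fy|^2.
\end{split}
\end{equation}

Let $\delta=\min(c/C_2,1/C_1)$ and $\mathcal E(y)=|y|^2-\delta(\nu/z)\psi(y)$, so that $\frac12|y|^2\le\mathcal E(y)\le|y|^2$. By \eqref{en1} and \eqref{en2},
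\[
\mathcal E(My)\le\mathcal E(y)+(\rho^2-1)|y|^2-\nu(\delta/2-C\eta)|Jy|^2.
\]
For small $\eta$ this gives $\mathcal E(My)\le(1+2(\rho^2-1))\mathcal E(y)$, and the claim follows.
\end{proof}

\subsection{Proof of part (b)}

The case $z=0$ is trivial, so let $z>0$.

\emph{Separated regime.} By \eqref{triang} and $G_{12}=O(\kappa)$, we have $\|G^n\|\le C\max_{k\le n}\|\Gamma^k\|$. We will apply Lemma~\ref{lem:energy} to $\Gamma$, with $\Omega=X_{11}/z$ and $F=X_{21}/z$. Note that $X_{12}=-zF^*$.

Put $(\chi_1,\chi_2)=(1-\kappa,1)$ for type A, and $(\chi_1,\chi_2)=(1,1-\kappa)$ for GSA schemes of type CK. By Lemma~\ref{lem:K},
\[
\sAt K(\mu S)=O(\chi_1),\qquad K(\mu S)\sAt=O(\chi_2),\qquad \sAt K(\mu S)\sAt=O(\chi_1\chi_2).
\]
Multiply out \eqref{G} in blocks. The products that stay in the $u$-block add up to $\tilde R(X_{11})$. Every other product that acts on $u$ has a right factor $X_{21}X_{11}^k=O(z^{k+1})J$. Every other product with values in $u$ has a left factor $X_{11}^kX_{12}=JO(z^{k+1})$. Hence
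\begin{equation}\label{blocks}
\begin{split}
G_{11}&=\tilde R(X_{11})+X_{12}\phi_0X_{21}+JO(z^3\chi_1\chi_2)J,\\
G_{12}&=X_{12}\phi_1+JO(z^2\chi_1),\qquad G_{21}=\phi_2X_{21}+O(z^2\chi_2)J,
\end{split}
\end{equation}
where $\phi_0=\Phi(\sAt K\sAt)$, $\phi_1=\Phi(\sAt K)$ and $\phi_2=\Phi(K\sAt)$ are evaluated at $\mu S$. By $(\mathrm U_2)$, the last factor $\sAt$ in $\phi_0$ and $\phi_2$ may be replaced by $\sA$. Since $\zeta K(\zeta)\sA=I-K(\zeta)$, we obtain
\begin{equation}\label{phis}
\phi_0=(I-\phi_1)(\mu S)^{-1},\qquad \phi_2=(I-R(-\mu S))(\mu S)^{-1}.
\end{equation}

The matrix $P_G$ is the limit of the iteration of Lemma~\ref{lem:graph} started at $0$. By \eqref{blocks}, $J(G_{11}-I)=O(z)J$. So if an iterate equals $\hat PJ$, the next equals $\hat P_+J$ with $\|\hat P_+\|\le Cz\chi_2/\kappa+C\theta\|\hat P\|$. For small $\theta$ it follows that $P_G=O(z\chi_2/\kappa)J$. The fixed point equation and $G_{22}=R(-\mu S)+O(z)$ now give
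\[
(I-R(-\mu S))P_G=\phi_2X_{21}+O(z^2\chi_2/\kappa)J.
\]
By \eqref{phis}, $P_G=(\mu S)^{-1}X_{21}+O(z^2\chi_2/\kappa^2)J$. Insert this into $\Gamma=G_{11}+G_{12}P_G$, and use \eqref{phis} and $\chi_1\chi_2/\kappa=1/\mu$. The result is
\[
\Gamma=\tilde R(z\Omega)-\nu F^*S^{-1}F+\nu JO(z/\kappa)J,\qquad \nu=z^2/\mu\le z.
\]
Lemma~\ref{lem:energy} applies with $C_1=1$ and $H=S^{-1}$, once $\theta$ is small. We now fix $\theta$.

\emph{Resolved regime.} Take $\Omega=X/z$ and $F=(0,I)$, so that $Y=-\mu F^*SF$. In \eqref{G}, write each $\cK$ as $I+F^*O(\mu)F$. The term $j=0$ equals $I+Y+F^*O(\mu^2)F$. For $j\ge1$, a product that contains at least one $\cK-I$ has a left factor $X^kF^*$ and a right factor $FX^l$ for some $k,l\ge0$. It is therefore $JO(\mu z^j)J$. Thus
\[
G=\tilde R(z\Omega)-\mu F^*SF+\mu JO(z+\mu)J,\qquad\mu\le2z/\theta.
\]
Lemma~\ref{lem:energy} applies with $C_1=2/\theta$ and $H=S$, once $z_0$ is small. \qed

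\medskip
The structural hypothesis in part (b) cannot be dropped.

\begin{proposition}\label{prop:counter}
The scheme ARS(2,3,2) of \cite{ARS97} satisfies (H1), (H2) and $(\mathrm U_2)$, and $|\tilde R(i\tau)|\le1$ for $|\tau|\le\sqrt3$. Nevertheless, for \eqref{JX} with $\beta=1/4$ and every small $z=\dt|\xi|>0$, the spectral radius of $G$ exceeds $1$ for all large $\mu$.
\end{proposition}

\begin{proof}
With $\gamma=1-\sqrt2/2$ and $\delta=-2\sqrt2/3$, the scheme is
\[
\tilde A=\begin{pmatrix}0&0&0\\ \gamma&0&0\\ \delta&1-\delta&0\end{pmatrix},\quad
A=\begin{pmatrix}0&0&0\\0&\gamma&0\\0&1-\gamma&\gamma\end{pmatrix},\quad
\vec{\tilde b}=\vec b=(0,1-\gamma,\gamma)^\top.
\]
It is second order with $\vec c=\vec{\tilde c}$, and $R$ is L-stable. Also $\tilde R(\zeta)=1+\zeta+\zeta^2/2+\zeta^3/6$, so $|\tilde R(i\tau)|^2=1-\tau^4/12+\tau^6/36$.

In the limit $\mu\to\infty$ we have $w^{(2)}=w^{(3)}=0$ and $w^{n+1}=\sum_j(\tilde b_j-\tilde a_{3j})(Xy^{(j)})_w$. Put $\alpha=\gamma(1-\gamma+\delta)=-(\sqrt2-1)/6$. The limit matrix has the entries $G_{11}=\tilde R(X_{11})$, $G_{22}=O(z)$ and
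\[
G_{12}=\alpha X_{11}X_{12}+O(z^3),\qquad G_{21}=\alpha X_{21}X_{11}+O(z^3).
\]
Its eigenvalue near $1$ is $\Gamma=\tilde R(-i\beta z)+\alpha^2\beta^2(1-\beta^2)z^4+O(z^5)$. Hence
\[
|\Gamma|^2=1+\beta^2\big(2\alpha^2(1-\beta^2)-\beta^2/12\big)z^4+O(z^5).
\]
For $\beta=1/4$ the bracket exceeds $0.003$. The claim follows by continuity in $1/\mu$.
\end{proof}

\section{Uniform accuracy of order $p$}\label{sec:acc}

\begin{theorem}[Uniform accuracy]\label{thm:acc}
Let the scheme satisfy $(\mathrm U_p)$, and let $\Lambda N\dt\le z_0$. Assume either \eqref{cfla}, or that $p\ge2$, the scheme is of type A or GSA, and \eqref{cflb} holds. Then for $0<t_n=n\dt\le T$,
\begin{equation}\label{acc1}
\|y^n-y(t_n)\|\le C\dt^p\big(\|y_{in}\|_{H^{p+1}}+\|\partial_t^py(0)\|\big)+\|(I-\mathcal P_N)y_{in}\|.
\end{equation}
If $(\mathrm L_q)$ also holds for some $1\le q\le p$, then
\begin{equation}\label{acc2}
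\|y^n-y(t_n)\|\le C\dt^q\|y_{in}\|_{H^{p+1}}+C\Big(\frac{\dt}{t_n}\Big)^p\|y_{in}\|+\|(I-\mathcal P_N)y_{in}\|.
\end{equation}
The constant $C$ may depend on $T$ and $C_0$, but not on $\eps$, $N$, $\dt$ or $y_{in}$.
\end{theorem}

The norm $\|\partial_t^py(0)\|$ measures how well the data are prepared. It is bounded uniformly in $\eps$ in the setting of \cite{HS25,MH}, where the scheme starts after the layer. The Appendix shows that \eqref{acc1} contains the accuracy theorems of \cite{HS25}, with $H^3$ and $H^4$ data sufficient for the time error in place of $H^6$ and $H^8$.

Estimate \eqref{acc2} needs no preparation. Some singularity at $t_n=0$ is unavoidable: for $\eps=\dt$ and constant data, the error of the first step is $(R(-S)-e^{-S})w_{in}$, whatever $\dt$ is.

\begin{proof}
The modes with $|\xi|>N$ contribute at most $\|(I-\mathcal P_N)y_{in}\|$. Fix $|\xi|\le N$, and let $\hat y$ be the corresponding Fourier coefficient of $y_{in}$. By Theorem~\ref{thm:stab}, $\|G^k\|\le C$ for $k\le n$. We claim that
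\begin{equation}\label{mode}
|G^n\hat y-e^{nZ}\hat y|\le C(z^p+nz^{p+1})|\hat y|+C\min\big\{|Z^p\hat y|,\ (z^q+n^{-p})|\hat y|\big\}.
\end{equation}
Here we may always take $q=1$. Now $z^p+nz^{p+1}\le C\dt^p(1+|\xi|)^{p+1}$, and $Z^p\hat y$ is the Fourier coefficient of $\dt^p\partial_t^py(0)$. So \eqref{mode} and Parseval's identity prove the theorem.

In the resolved regime, $G^n-e^{nZ}=\sum_{k<n}G^{n-1-k}(G-e^Z)e^{kZ}=O(nz^{p+1})$.

In the separated regime, write $\mathcal T^{-1}G^k\hat y=(a_k,f_k)$, so that $|a_k|\le C|\hat y|$. The exact solution has the coordinates $(e^{k\Zs}a_0,e^{k\Zf}f_0)$, and $e^{k\Zs}=O(1)$. By Lemma~\ref{lem:block},
\begin{equation}\label{fk}
|f_k-G_{\mathrm f}^kf_0|\le\sum_{j<k}(1-c\kappa)^{k-1-j}\|\Delta_{21}\||a_j|\le Cz^p|\hat y|.
\end{equation}
In particular, $|f_k|\le(1-c\kappa)^k|f_0|+Cz^p|\hat y|$. Using $\Delta_{12}=O(z)$ for the second of these terms, we get
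\begin{equation}\label{an}
\begin{split}
|a_n-e^{n\Zs}a_0|&\le C\sum_{k<n}\big(\|\Delta_{11}\||a_k|+\|\Delta_{12}\||f_k|\big)\\
&\le Cnz^{p+1}|\hat y|+C\min(z^q,\kappa^p)|f_0|.
\end{split}
\end{equation}
For the fast block, telescoping gives
\begin{equation}\label{fast}
\|G_{\mathrm f}^n-e^{n\Zf}\|\le Cn\kappa^{p+1}e^{-cn\kappa}\le C\min(\kappa^p,n^{-p}).
\end{equation}
Finally, $|f_0|\le C|\hat y|$. Also, $\Zf^pf_0$ is the second block of $\mathcal T^{-1}Z^p\hat y$ and $\Zf^{-1}=O(1/\mu)$, so $\kappa^p|f_0|\le C|Z^p\hat y|$. These two bounds and \eqref{fk}--\eqref{fast} give \eqref{mode}.
\end{proof}

\section{Necessity of the order conditions}\label{sec:nec}

The converse of Theorem~\ref{thm:acc} holds under a weak hypothesis: one time, the lowest modes, and any rate better than $p-1$.

\begin{theorem}[Necessity]\label{thm:nec}
Let $p\ge2$, $N=1$ and $\dt=1/n$. Suppose that for every system \eqref{sys} with $d=1$ and diagonal $S$,
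\begin{equation}\label{hyp}
\sup_{0<\eps\le1}\ \sup_{0\ne y_{in}\in\mathbb P_1}\frac{\|y^n-y(1)\|}{\|y_{in}\|+\|\partial_t^py(0)\|}=o(\dt^{p-1})\qquad\text{as }n\to\infty.
\end{equation}
Then $(\mathrm U_p)$ holds. If \eqref{hyp} holds with the denominator $\|y_{in}\|$, then $(\mathrm L_p)$ holds as well.
\end{theorem}

Thus the uniform order of a scheme over the class \eqref{sys} is an integer, with or without preparation, and it can be read off from the tableau.

\begin{proof}
We use the mode $\xi=1$ of \emph{chain systems}. Their components are numbered $0,\dots,m$. The matrix $B_1$ has ones on the two diagonals next to the main one and zeros elsewhere, and $Q=-\operatorname{diag}(\sigma_0,\dots,\sigma_m)$ with $\sigma_i\ge0$. The components with $\sigma_i=0$ form $u$. We take $\Lambda=2$. In a product with exactly $k$ factors $X$, only the path $0\to1\to\dots\to k$ contributes to the entry $(k,0)$.

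We also use the following fact. Suppose $M_n$ and $M_n'$ tend to a matrix $M$ whose skew-Hermitian part has norm at most $2$. Then for large $n$,
\begin{equation}\label{log}
\|M_n-M_n'\|\le C\|e^{M_n}-e^{M_n'}\|.
\end{equation}
Indeed, the eigenvalues of $M$ have imaginary parts in $(-\pi,\pi)$, so the principal logarithm is a smooth inverse of the exponential near $M$.

\emph{Step 1: the classical conditions.} Take $\eps=1$ and all $\sigma_i>0$. Then \eqref{hyp} gives $G^n-e^{nZ}=o(\dt^{p-1})$. By \eqref{log} for $n\log G$ and $nZ$, we get $G-e^Z=o(\dt^p)$. So for $j\le p$ the coefficient of $\dt^j$ in $G-e^Z$ vanishes. Its entry $(m,0)$ is a polynomial in the $\sigma_i$. If $j_0+\dots+j_m=j-m$, the monomial $\sigma_0^{j_0}\cdots\sigma_m^{j_m}$ has, up to a factor of modulus one, the coefficient
\[
\Phi(\sA^{j_m}\sAt\sA^{j_{m-1}}\cdots\sAt\sA^{j_0})-1/j!.
\]
This proves $(\mathrm C_p)$.

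\emph{Step 2: from the global to the local error.} Take $\eps=\dt$, so that $\mu=1$ and the separated regime applies for large $n$. For data $e^{ix}Va$ we have $\partial_t^py(0)=e^{ix}V(n\Zs)^pa$, which is bounded. Hence
\begin{equation}\label{glob}
G^nV-Ve^{n\Zs}=o(z^{p-1}).
\end{equation}
Multiply from the left by $(-P_G,I)$. By \eqref{triang},
\[
(G')^n(P-P_G)-(P-P_G)e^{n\Zs}=o(z^{p-1}).
\]
Since $(G')^n\to0$ and $e^{-n\Zs}=O(1)$, it follows that $P-P_G=o(z^{p-1})$. By Theorem~\ref{thm:stab}(a), $G^n=O(1)$. So the $u$-rows of \eqref{glob} give $\Gamma^n-e^{n\Zs}=o(z^{p-1})$. Both $n\log\Gamma$ and $n\Zs$ tend to $-i(B_1)_{11}$, and \eqref{log} gives $\Gamma-e^{\Zs}=o(z^p)$. Now write
\[
E=G(V-V_G)+V_G(\Gamma-e^{\Zs})+(V_G-V)e^{\Zs}.
\]
Since $G_{12}=O(z)$, we conclude that $E=o(z^{p-1})$ and that the $u$-rows of $E$ are $o(z^p)$.

\emph{Step 3: induction.} Assume $(\mathrm U_q)$ for some $1\le q\le p-1$. We prove $(\mathrm U_{q+1})$. By Lemma~\ref{lem:lte} and $(\mathrm C_p)$,
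\[
E=\sum_{j+k+1=q}E''_{jk}+O(z^{q+1}),
\]
and the $u$-rows of $E$ are those of $\sum_{j+k=q}E'_{jk}$ up to $O(z^{q+2})$. To leading order we may replace $V$ by $\binom I0$ and $\Zs$ by $X_{11}$ in these sums. They then become homogeneous in $\dt$, of degrees $q$ and $q+1$. By Step 2, the first sum vanishes, and so do the $u$-rows of the second.

Fix $1\le l\le q$. Take the chain with $m=q+1$, with arbitrary $\sigma_l,\dots,\sigma_q>0$, and with all other $\sigma_i=0$. Put $K_i=K(\sigma_i)$. We read off the entry $(q,0)$ of the first sum and the entry $(q+1,0)$ of the second. The factor $X_{11}^k$ cannot pass the component $l$, so only $k\le l-1$ contributes. Since $\sum_{k=0}^{l-1}\sAt^{l-1-k}\sD\sA^k=\sAt^l-\sA^l$, we obtain
\begin{align*}
\Phi\big((K_q-I)(\sAt K_{q-1})\cdots(\sAt K_l)(\sAt^l-\sA^l)\big)&=0,\\
\Phi\big((\sAt K_q)(\sAt K_{q-1})\cdots(\sAt K_l)(\sAt^l-\sA^l)\big)&=0.
\end{align*}
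For $l=q$ the product from $q-1$ down to $l$ is empty. The Taylor coefficients of these identities in $\sigma_l,\dots,\sigma_q$ are exactly the equations of $(\mathrm U_{q+1})$ with $\deg\omega=q-l$. Together with $(\mathrm U_q)$ and Step 1, they give $(\mathrm U_{q+1})$.

\emph{Step 4: unprepared data.} The stronger hypothesis gives $G^n-e^{nZ}=o(z^{p-1})$ for $\eps=\dt$, and hence the same bound for the adjoints. As in Lemma~\ref{lem:lte}, $G^*$ has the form \eqref{G} with all words reversed. Steps 2 and 3 applied to $G^*$ give $(\mathrm L_p)$.
\end{proof}

\begin{remark}\label{rem:JX}
A particular system may need fewer conditions than the whole class. However, if $\vec c=\vec{\tilde c}$ and $(\mathrm C_3)$ holds, then \eqref{U3} is already necessary for uniform third order on the single system \eqref{JX}, for any $\beta\ne0$. Indeed, Step 2 applies to \eqref{JX} with any fixed $\mu$. For $q=2$, the two vanishing quantities in Step 3 are
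\[
-\mu\,\vec b^\top(I+\mu A)^{-1}(\tilde A-A)\vec c\;X_{21}X_{11},\qquad
\vec{\tilde b}^\top(I+\mu A)^{-1}(\tilde A-A)\vec c\;X_{12}X_{21}X_{11}.
\]
\end{remark}

\section{Uniformly accurate schemes of every order}\label{sec:ex}

\begin{theorem}[Existence]\label{thm:ex}
For every $p$ there is a GSA scheme of type A, with L-stable implicit part and equal diagonal entries, that satisfies $(\mathrm U_p)$, $(\mathrm L_p)$ and $|\tilde R(i\tau)|\le1$ for small real $\tau$. Its classical order is at least $p$, also for nonlinear problems. For every system \eqref{sys} it satisfies \eqref{acc1}, and \eqref{acc2} with $q=p$, under the hyperbolic condition $\dt\le c/N$.
\end{theorem}

The construction nests two known iterations. The inner one is the diagonal iteration of van der Houwen and Sommeijer \cite{HoSo}. The outer one is a Picard iteration on the non-stiff term, as in the deferred correction schemes of \cite{AT20,WA23}.

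\begin{proof}
Increasing $p$ if necessary, we assume $p=2k-1$ with $k$ even.

\emph{Step 1: an L-stable diagonally implicit method of order $p$.} Let $A_R$ be the matrix of the $k$-stage Radau IIA method. This method has order $2k-1$, and its result is its last stage. Its stability function is the $(k-1,k)$ Pad\'e approximant $g=g_1/g_2$ of the exponential. The denominator $g_2(\zeta)=\det(I-\zeta A_R)$ has all its $k$ zeros in the open right half-plane \cite[Sections IV.4--IV.5]{HW}.

The polynomial $|g_2(i\tau)|^2-|g_1(i\tau)|^2$ has degree $2k$, has a positive leading coefficient, and is $O(\tau^{2k})$ at $0$. So it equals $c\tau^{2k}$, and
\begin{equation}\label{pade}
1-|g(i\tau)|\ge c\Big(\frac{\tau^2}{1+\tau^2}\Big)^k.
\end{equation}
The eigenvalues of $A_R$ have positive real parts. We can therefore fix $\gamma>0$ so large that $N_0=A_R/\gamma-I$ has spectral radius less than $1$. For $y'=f(y)$, define vectors of $k$ stages by
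\[
\mathbf y^{[j]}=\vec e\,y^n+\gamma\dt f(\mathbf y^{[j]})+(A_R-\gamma I)\dt f(\mathbf y^{[j-1]}),\qquad j=0,\dots,r,
\]
omitting the last term for $j=0$. Let $y^{n+1}$ be the last component of $\mathbf y^{[r]}$. This is a Runge-Kutta method whose matrix $A_0$ is lower triangular with diagonal $\gamma$, and whose weights are the last row of $A_0$. Each iteration brings the stages one power of $\dt$ closer to the Radau stages. So the order is at least $p$ when $r\ge2k$.

For $\dt f(y)=\zeta y$, each iteration multiplies the difference from the Radau stages by $\frac{\gamma\zeta}{1-\gamma\zeta}N_0$. The initial difference is bounded on the imaginary axis. Hence the stability function $R_0$ satisfies, for $r\ge2k$,
\[
|R_0(i\tau)-g(i\tau)|\le C\|N_0^r\|\Big(\frac{\gamma^2\tau^2}{1+\gamma^2\tau^2}\Big)^{k},
\]
with $C$ independent of $r$. By \eqref{pade}, $|R_0(i\tau)|\le1$ once $r$ is large. The only pole of $R_0$ is $1/\gamma$, and $R_0(\infty)=0$ because $A_0$ is invertible. So $R_0$ is L-stable.

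\emph{Step 2: the IMEX scheme.} Let $\Sigma$ be the $(p+1)\times(p+1)$ matrix with ones just below the diagonal and zeros elsewhere. Put
\[
A=I_{p+1}\otimes A_0,\qquad\tilde A=\Sigma\otimes A_0,
\]
and take the last rows as weights. This scheme runs the method $A_0$ a total of $p+1$ times, each time taking the non-stiff term from the previous sweep. Each sweep gains one power of $\dt$, so the classical order is at least $p$. For every word,
\[
\Phi(\omega)=\begin{cases}\vec e_{\rm last}^\top A_0^{|\omega|}\vec e,&\deg\omega\le p,\\0,&\deg\omega>p.\end{cases}
\]
Each equation of $(\mathrm U_p)$ or $(\mathrm L_p)$ compares two words of equal length and of degree at most $p$, so it holds. Moreover, $R=R_0$ and $\tilde R(\zeta)=\sum_{j\le p}\zeta^j/j!$. Since $4$ divides $p+1$,
\[
|\tilde R(i\tau)|^2=1-\frac{2\tau^{p+1}}{(p+1)!}+O(|\tau|^{p+2}),
\]
which is at most $1$ for small $\tau$. Theorem~\ref{thm:acc} now applies with \eqref{cflb}.
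\end{proof}

\begin{remark}
Step 2 also works for $p=4$ with the five-stage L-stable SDIRK method of order four, with $\gamma=1/4$, from \cite[Section IV.6]{HW}. In that case $|\tilde R(i\tau)|^2=1-\tau^6/72+\tau^8/576$. The result is a 25-stage scheme of uniform order four. We make no claim that these schemes are efficient, and we do not know the minimal number of stages.
\end{remark}

\section{Appendix}

\subsection{Comparison with the hypotheses of Hu and Shu}

The accuracy theorems of \cite{HS25} concern schemes of type CK with $b_j=a_{sj}$ and $\vec c=\vec{\tilde c}$ that satisfy conditions called (M1), (M2) and (A) there. For $x$-independent solutions of \eqref{JX}, the energy estimate of \cite{HS25} under these conditions reads
\[
(1+c\mu)|w^{(s)}|^2+c\sum_{i<j}|w^{(i)}-w^{(j)}|^2\le|w^n|^2.
\]
So $I+\mu A$ is invertible for all $\mu>0$, which makes $a_{ii}>0$ for $i\ge2$. Also $|R(-\mu)|^2\le(1+c\mu)^{-1}$. Thus (H1) and (H2) hold, and the second order conditions give $(\mathrm U_2)$.

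The additional third order hypotheses of \cite{HS25} imply that $(\tilde A-A)\vec c$ is a multiple of $\vec e_2$, that $A\vec e_2=a_{22}\vec e_2$, and that $b_2=\tilde b_2=0$. These give \eqref{U3}. Finally, $\dt\lesssim N^{-2}$ implies \eqref{cfla}.

\subsection{Some IMEX-RK schemes and their uniform orders}

The schemes below have $\vec c=\vec{\tilde c}$ and L-stable implicit parts. Their tableaux are in \cite{ARS97,BR09} and, except for ARS(2,3,2), in the appendix of \cite{HS25}. The last row includes the original BHR(5,5,3) and the variant with $c_4=1.5$ used in \cite{HS25}. The orders are exact for the class \eqref{sys}, and the time steps are sufficient.

\begin{center}
\begin{tabular}{lccc}
\toprule
Scheme&prepared data&arbitrary data, fixed $t>0$&$\dt\lesssim$\\
\midrule
ARS(2,2,2)&2&1&$N^{-4/3}$\\
ARS(2,3,2)&2&2&$N^{-3/2}$\\
ARS(4,4,3)&2&1&$N^{-1}$\\
BHR(5,5,3)&3&2&$N^{-4/3}$\\
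\bottomrule
\end{tabular}
\end{center}

\emph{ARS(2,2,2)} satisfies $(\mathrm C_2)$ but not $(\mathrm C_3)$. With $\gamma=1-\sqrt2/2$, we have $(\vec{\tilde b}-\vec b)^\top A\vec c=\gamma^2-\gamma/2\ne0$, so $(\mathrm L_2)$ fails. The scheme is GSA and $|\tilde R(i\tau)|^2=1+\tau^4/4$.

\emph{ARS(2,3,2)} satisfies $(\mathrm C_2)$ but not $(\mathrm C_3)$. Since $\vec b=\vec{\tilde b}$, it satisfies $(\mathrm L_2)$.

\emph{ARS(4,4,3)} has $(\tilde A-A)\vec c=(0,-\frac14,-\frac7{18},-\frac5{12},0)^\top$ and $\vec b^\top A(\tilde A-A)\vec c=\frac1{36}$. So $(\mathrm U_3)$ fails. By Remark~\ref{rem:JX}, the second order bound of \cite{HS25} for this scheme is sharp on \eqref{JX} whenever $\beta\ne0$. Also $(\vec{\tilde b}-\vec b)^\top A^2\vec c=-\frac5{96}$, so $(\mathrm L_2)$ fails. The scheme is GSA and $|\tilde R(i\tau)|^2=1-\frac{19}{144}\tau^4+O(\tau^6)$.

\emph{BHR(5,5,3)} has classical order three and diagonal entry $\gamma\approx0.4359$. For every admissible $c_4$ it has $(\tilde A-A)\vec c=-2\gamma^2\vec e_2$, $A\vec e_2=\gamma\vec e_2$, $b_2=0$ and $\vec b=\vec{\tilde b}$. So $(\mathrm U_3)$ and $(\mathrm L_2)$ hold. Its stability function does not depend on $c_4$ and has order exactly three, so $(\mathrm C_4)$ fails. Condition $(\mathrm L_3)$ would require $\vec b^\top(\tilde A-A)A^j\vec c=0$ for all $j$. This fails, because $(A-\gamma I)^2\vec c$ is a nonzero multiple of $\vec e_5$ and $\vec b^\top(\tilde A-A)\vec e_5=-\gamma^2$.

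\end{document}
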